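\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mresult}[thm]{Main Result}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\att}{\mathrm{att}}

\title{Counting Singular Curves with Arbitrary Tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
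\maketitle

\begin{abstract}
We count plane curves of degree $d$ with prescribed topological singularities and prescribed orders of contact with a line, at fixed or free points. For each collection of singularities, all these numbers are given by a single formula involving finitely many polynomials in $d$. The formula holds once $d$ exceeds a bound that depends on the singularities alone, and this bound cannot be lowered in general. We find the polynomials for a cusp, a tacnode and an ordinary point of any multiplicity. For these singularities, this gives closed formulas for every tangency condition, in every degree in which a tangency can occur.
\end{abstract}

\section{Introduction}

How many plane curves of degree $d$ have prescribed singularities, meet a given line with prescribed multiplicities, and pass through the right number of generic points? For example, $60$ cuspidal cubics pass through $6$ generic points and touch a given line. We will see that $32$ pass through $5$ generic points and have the line as their inflectional tangent.

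When the singularities are nodes, the recursion of Caporaso and Harris \cite{CH} answers the question. Biswas, Choudhury, Mukherjee and Paul \cite[Main Result 2.1]{BCMP} gave another procedure for smooth and $1$-nodal curves. They also counted $1$-cuspidal curves with $n$ tangencies of the first order, for $d>2n+2$. They left open higher tangencies in the presence of a cusp, as well as more degenerate singularities. Here we treat all topological singularities and all tangencies together.

The idea is as follows. If the line is $y=0$, a curve meeting it with multiplicity $m_j$ at $x_j$ has an equation
\[
t\prod_j (x-x_j)^{m_j}+y\,g(x,y)=0 .
\]
As $t\to0$ the line splits off, and some of the singular points fall onto it. We show that a contact point has no effect on the limit unless a singular point falls onto that very point. We then show that the latter can happen only for finitely many lists of multiplicities. Thus infinitely many enumerative problems are reduced to finitely many local ones, in which $d$ does not appear.

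\section{Main results}

We work over $\C$. Fix a line $L\subset\PP^2$. Let $\cD_d$ be the space of curves of degree $d$, of dimension $\delta_d:=d(d+3)/2$.

Let $\eta=(\eta_1,\dots,\eta_s)$ be a nonempty list of topological types of isolated plane curve singularities. Let $k_i$ be the codimension of $\eta_i$, that is, the colength of the equisingularity ideal $I^{\es}(f)$ of a germ $f$ of this type. Let $\rho_i$ be the least integer such that $\fm^{\rho_i}\subset I^{\es}(f)$ for all such germs. Put
\[
k:=k_1+\dots+k_s,\qquad \rho:=\rho_1+\dots+\rho_s\le k .
\]
For the singularity $\A_j$ we have $k_i=\rho_i=j$. For an ordinary $r$-fold point with $r\ge3$ we have $I^{\es}(f)=(f_x,f_y)+\fm^r$, so $k_i=r(r+1)/2-2$ and $\rho_i=r$.

Let $m=(m_1,\dots,m_n)$ be positive integers with sum $d$, and let $F\subset\{1,\dots,n\}$. Fix generic points $x_j\in L$ for $j\notin F$. Define $\N_d(\eta;m,F)$ to be the number of tuples $(C,p_1,\dots,p_s,(x_j)_{j\in F})$ such that
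\begin{itemize}\itemsep=0pt
\item $C$ is a possibly reducible curve of degree $d$ through $\delta_d-d-k+|F|$ generic points;
\item $C$ has exactly $s$ singular points $p_1,\dots,p_s$, they lie off $L$, and $p_i$ has type $\eta_i$;
\item $C\cdot L=\sum m_jx_j$, with the $x_j$ distinct.
\end{itemize}
Thus singular points and contact points are labelled, and a tangency of order $j$ in the sense of \cite{BCMP} is a contact of order $j+1$. For $J\subset\{1,\dots,n\}$, write $m_J$ for the multiset of the $m_j$ with $j\in J$.

\begin{mresult}\label{mr1}
For every $\eta$ there are polynomials $Q_\eta(a;b)\in\mathbb{Q}[d]$, indexed by pairs of multisets of positive integers, \emph{only finitely many of which are nonzero}, such that
\begin{equation}\label{main}
\N_d(\eta;m,F)=\sum_{S\subset F}\ (|F|-|S|)!\prod_{j\in F\setminus S}m_j\sum_{S\subset J\subset\{1,\dots,n\}}Q_\eta(m_{J\setminus S};m_S)
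\end{equation}
for all $d>\rho$, all $m$ and all $F$. Moreover, $Q_\eta(a;b)=0$ if $a$ and $b$ together have more than $k$ entries.
\end{mresult}

Let $\alpha_i$ and $\beta_i$ be the numbers of fixed and of free contact points of order $i$. Then \eqref{main} has the form
\begin{equation}\label{blockform}
\N_d(\eta;m,F)=\prod_i i^{\beta_i}\sum_{l=0}^{\min(k,|F|)}(|F|-l)!\;P_l(d,\alpha_1,\dots,\alpha_M,\beta_1,\dots,\beta_M),
\end{equation}
where the integer $M$ and the polynomials $P_l$ depend only on $\eta$. Our second result makes this explicit.

\begin{mresult}\label{mr2}
In the following cases, the nonzero polynomials $Q=Q_\eta$ are the ones listed.
\begin{enumerate}
\item[\textup{(a)}] For one cusp, \eqref{main} holds for all $d\ge3$, with $Q(\varnothing;\varnothing)=12d^2-45d+36$ and
\[
Q(1;\varnothing)=3,\qquad Q(\varnothing;1)=6d-12,\qquad Q(3;\varnothing)=1,\qquad Q(\varnothing;3)=2d-4 .
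\]
\item[\textup{(b)}] For one tacnode, \eqref{main} holds for all $d\ge3$, with $Q(\varnothing;\varnothing)=50d^2-232d+243$,
\[
\begin{array}{c|cccc}
i&1&2&3&5\\ \hline
Q(i;\varnothing)&9&1&3&1\\
Q(\varnothing;i)&27d-69&3d-6&9d-27&3d-9
\end{array}
\]
and $Q(1;1)=2$, $Q(1;2)=Q(2;1)=1$, $Q(\varnothing;1,1)=4d-8$, $Q(\varnothing;1,2)=2d-4$.
\item[\textup{(c)}] For one ordinary $r$-fold point, $r\ge2$, put $k=r(r+1)/2-2$. Then \eqref{main} holds for all $d>r$, with
\[
Q(\varnothing;\varnothing)=\binom{k+2}{2}(d-r)^2+r(k+1)(d-r).
\]
If $a$ and $b$ together have $l\ge1$ entries, with sum $\mu<r$ and product $\Pi$, then
\[
Q(a;b)=(r-\mu)\,l!\,\Pi\cdot
\begin{cases}
(k+1-l)(d-r)+\frac12(l+1)\mu&\text{if $a$ is empty},\\
1&\text{if $a$ has one entry}.
\end{cases}
\]
\end{enumerate}
\end{mresult}

For instance, for all $d\ge3$ and all tangencies,
\[
\frac{\N_d(\A_2;m,F)}{\prod_{j\in F}m_j}
=|F|!\,\bigl(12d^2-45d+36+3(\alpha_1+\beta_1)+\alpha_3+\beta_3\bigr)
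+(|F|-1)!\,(2d-4)\Bigl(3\beta_1+\frac{\beta_3}{3}\Bigr),
\]
where the last term is absent if $F$ is empty. The cuspidal numbers of \cite{BCMP} are the case in which all contact points are free and of order at most $2$, divided by $\beta_1!$.

The bound $d>\rho$ is sharp for the ordinary $r$-fold point, for each $r\ge3$. A curve of degree $\rho=r$ with such a point off $L$ is a union of distinct concurrent lines, so it is transverse to $L$. However, the right side of \eqref{main} is positive for $d=r$ and $m=(2,1,\dots,1)$.

For general $\eta$ we do not obtain closed expressions for the $Q_\eta$, nor the best value of $M$. Contact of order $2k-1$ does occur for $\eta=\A_k$ (Remark \ref{rem:Ak}). We do not know whether $M=2k-1$ always suffices.

\section{Comparison with other methods}

Splitting off the line is the method of Caporaso and Harris \cite{CH}. For nodal curves they identify every component of the limit, and obtain a recursion in $d$. For general $\eta$ we do not classify the components. We prove instead that they have enough symmetry to give \eqref{main}. For one cusp and transverse contact, the limit was worked out by Biswas, Choudhury, Das and Mukherjee \cite{BCDM}; their multiplicities $2$, $3$, $3$ reappear in Section \ref{sec:cusp}.

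Block \cite{Bl}, extending the work of Fomin and Mikhalkin \cite{FM} on floor diagrams, proved polynomiality in $(\alpha,\beta)$ for $\delta$-nodal curves with at least $\delta$ free contact points. Formula \eqref{blockform} extends this to all topological types and any number of free contact points. In the nodal case Block's result is more precise, since it gives $M=\delta$.

Tzeng \cite{Tz} proved that universal polynomials count singular varieties with tangency conditions, in a much more general setting than ours. There each list of free tangencies has its own polynomial, and the ampleness required grows with the contact conditions. Main Result \ref{mr1} adds two things for plane curves: finitely many polynomials govern all tangencies, and the bound on $d$ does not involve the tangencies. In particular, it covers curves that meet $L$ at a single point.

Paul \cite{Pa} counted curves with singularities of types $\A_j$ and one simple tangency. Ganor and Shustin \cite{GS} counted curves with nodes and one cusp by tropical methods, under point conditions. The use of a family of finite schemes in Lemma \ref{lem:poly} follows G\"ottsche \cite{Go} and Li and Tzeng \cite{LT}.

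\section{Some standard facts}

We use refined Gysin maps and localized Euler classes as in \cite[Chapters 6 and 14]{Fu}, together with the following facts.

\begin{itemize}
\item[(F1)] A topological type is determined by a finite jet. For large $\kappa$, the jets of a given type form a smooth locally closed subvariety of $\C\{x,y\}/\fm^\kappa$. Its tangent space at $f$ is $I^{\fix}(f)/\fm^\kappa$, where $I^{\fix}(f)$ is an ideal containing $f$ and $\fm\cdot(f_x,f_y)$. It has codimension $2$ in $I^{\es}(f)=I^{\fix}(f)+(f_x,f_y)$. See \cite{Wa,GLS1,GLS2}.

\item[(F2)] Suppose that a holomorphic family of reduced plane curve germs $f_a(z)=0$, over a smooth base, has constant topological type along a section $z=p(a)$. Then every smooth surface in $(a,z)$-space transverse to the section cuts the total space in a germ of that same type \cite{Za}.

\item[(F3)] Let $Z\subset\PP^2$ satisfy $\prod_i\fm_{p_i}^{\rho_i}\subset I_Z$, for points $p_i$ that need not be distinct. Then forms of degree $\rho-1$ surject onto $\cO_Z$, as one sees using products of linear forms. By Castelnuovo--Mumford regularity, for $e\ge\rho$ forms of degree $e$ surject onto $\cO_Z$ and $I_Z(e)$ is globally generated.

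\item[(F4)] Let $Y$ be a subvariety of a smooth variety. A holomorphic form vanishing on the smooth part of $Y$ vanishes on the smooth part of every subvariety of $Y$. Next, let $\partial\subset Y$ be closed and nowhere dense, and let $V\subset\partial$ be irreducible. Near a general point, $V$ has a local parametrization $P(a,0)$ that extends to a holomorphic map $P(a,\varepsilon)$ into $Y$, with $P(a,\varepsilon)\notin\partial$ for $\varepsilon\ne0$. If $V$ is a component of the divisor of a function $t$, we may take $t=\varepsilon^q$, and the tangent spaces to the level sets of $t$ then converge to that of $V$. All of this follows from resolution of singularities and generic smoothness.
\end{itemize}

\section{The substitution lemma}\label{sec:sub}

In this section and the next there is no degree $d$, and $m=(m_1,\dots,m_n)$ is any list of positive integers, possibly empty. We work in $\C^2$, with coordinates $z=(x,y)$ and $L=\{y=0\}$.

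Fix a large $\kappa$, such that each $\eta_i$ is determined modulo $\fm^{\kappa-1}$. For $p=(p_1,\dots,p_s)\in(\C^2)^s$, put
\[
\chi_p:=\prod_i\bigl(x-x(p_i)\bigr)^\kappa,\qquad
A_p:=\C[x,y]\Big/\Bigl(\chi_p,\ \prod_i\bigl(y-y(p_i)\bigr)^\kappa\Bigr).
\]
Let $\cW$ be the space of polynomials of degree less than $s\kappa$ in each variable. It maps isomorphically onto every $A_p$. Thus a holomorphic function on a bidisc containing the $p_i$ has a \emph{remainder} in $\cW$, which depends holomorphically on the function and on $p$.

Let $\cA:=\C\times\cW\times\C^n\times(\C^2)^s$. To a point $P=(t,g,\bx,p)\in\cA$ we associate
\[
f=f_P:=t\varphi+yg,\qquad \varphi:=\prod_j(x-x_j)^{m_j}.
\]
Let $Y^\circ\subset\cA$ be the locus where $t\ne0$, the $x_j$ are distinct, the $p_i$ are distinct and off $L$, and $f$ has type $\eta_i$ at $p_i$. Let $Y=Y(m)$ be its closure. On $Y^\circ$ the function $y$ is a unit at each $p_i$. Hence, by (F1), $Y^\circ$ is smooth of codimension $k+2s$, its projection to $(t,\bx,p)$ is a submersion, and its tangent space is given by
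\begin{equation}\label{tangent}
\delta f+df\cdot\delta p_i\in I^{\fix}_{p_i}(f),\qquad i=1,\dots,s .
\end{equation}
Increasing $\kappa$ replaces $Y$ by its inverse image under the remainder map, which is a vector bundle projection.

The central construction replaces the parameters of a family by functions of $z$. Let $a\mapsto P(a)$ be a holomorphic map from a neighbourhood of $0\in\C^N$ to $\cA$. Let $B$ be a closed bidisc about the origin with the points $p_i(0)$ and $(x_j(0),0)$ in its interior. For a small holomorphic map $u\colon B\to\C^N$, put
\[
f^u(z):=f_{P(u(z))}(z).
\]
The equations $z=p_i(u(z))$ and $x=x_j(u(x,0))$ have unique solutions $p_i^u$ and $x_j^u$. Moreover,
\[
\prod_j\bigl(x-x_j(u(x,0))\bigr)^{m_j}=w(x)\,\varphi^u(x),\qquad \varphi^u:=\prod_j(x-x_j^u)^{m_j},
\]
where $w$ is a unit that tends to $1$ as $u\to0$. If $t\circ u$ has no zeros, put $t^u:=t(u(0))$, and define a holomorphic function $g^u$ by
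\[
\frac{t^u}{(t\circ u)\,w}\,f^u=t^u\varphi^u+yg^u .
\]
Replacing $g^u$ by its remainder gives a point $P^u=(t^u,g^u,\bx^u,p^u)$ of $\cA$. If $u$ is constant, then $P^u=P(u)$.

\begin{lmm}[substitution lemma]\label{lem:sub}
Let $\Omega\subset\C^N$ be an open set containing $u(B)$ on which $t\neq0$.
\begin{enumerate}\itemsep=0pt
\item[\textup{(i)}] If $P(\Omega)\subset Y^\circ$, then $P^u\in Y^\circ$.
\item[\textup{(ii)}] Suppose that one of the following holds throughout $\Omega$: $x_i=x_j$ or $p_i=p_j$ for some $i\neq j$; some $p_i$ lies on $L$; or $f$ has at some $p_i$ an isolated singularity of a constant type other than $\eta_i$. Then $P^u\notin Y^\circ$.
\end{enumerate}
\end{lmm}

\begin{proof}
If $p_i^u=p_j^u=z$, then $p_i(a)=p_j(a)$ at $a=u(z)\in\Omega$. Conversely, if $p_i=p_j$ on $\Omega$, then $p_i^u=p_j^u$ by uniqueness. The conditions $x_i=x_j$ and $p_i\in L$ behave in the same way. Since $u$ is small, the surface $a=u(z)$ is transverse to the section $z=p_i(a)$. By (F2), if the type at $p_i(a)$ is constant on $\Omega$, then $f^u$ has that type at $p_i^u$. Finally, multiplying by a unit and passing to the remainder do not affect the property of having type $\eta_i$.
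\end{proof}

\section{The limit cycle}\label{sec:limit}

Let $D(m)$ be the divisor of $t$ on $Y(m)$. It is a cycle of codimension $k+2s$ in $\cW\times\C^n\times(\C^2)^s$. Call an index $j$ \emph{attached} on a component $\Gamma$ of $D(m)$ if $(x_j,0)=p_i$ on $\Gamma$ for some $i$. Let $D^{\att}(m)$ be the part of $D(m)$ on which all indices are attached. For the empty list, $D^{\att}=D$.

\begin{thm}\label{thm:local}
For every $m$,
\begin{equation}\label{decomp}
D(m)=\sum_{J\subset\{1,\dots,n\}}D^{\att}(m_J)\times\C^{\{1,\dots,n\}\setminus J}.
\end{equation}
For fixed $\eta$, the cycle $D^{\att}(m)$ is zero for all but finitely many $m$.
\end{thm}

We need two intermediate statements.

\begin{prp}\label{prp:inv}
Each component $\Gamma$ of $D(m)$ is preserved by the following operations:
\begin{enumerate}\itemsep=0pt
\item[\textup{(i)}] multiplying $g$ by a unit of $A_p$;
\item[\textup{(ii)}] adding to $g$ an element of $\prod_i\fm_{p_i}^\kappa$;
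\item[\textup{(iii)}] $(g,\bx,p)\mapsto(g\circ\gamma^{-1},\gamma\bx,\gamma p)$, where $\gamma$ is a change of coordinates that preserves $L$ and is close to the identity on a large bidisc.
\end{enumerate}
\end{prp}

\begin{proof}
Each operation is joined to the identity by a holomorphic family of such operations. So it suffices to show that they preserve the set $Y\cap\{t=0\}$. A point $(0,g,\bx,p)$ of this set is the limit of an arc $P(\varepsilon)$ in $Y^\circ$ with $t=\varepsilon^q$.

For (i), substitute $u=\varepsilon e^{h}$, where $h$ is a polynomial with $h(0)=0$. By Lemma \ref{lem:sub}, $P^u\in Y^\circ$. As $\varepsilon\to0$, this point tends to $(0,e^{-qh}g,\bx,p)$. Also, $Y$ is a cone in $(t,g)$, and every unit of $A_p$ is a constant times some $e^{-qh}$.

Operation (ii) preserves $Y^\circ$, and the ideal in question has generators depending polynomially on $p$. For (iii), divide $f_{P(\varepsilon)}\circ\gamma^{-1}$ by a unit so as to restore the form $t\varphi+yg$. This gives an arc in $Y^\circ$ whose limit is the required point, up to operation (i).
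\end{proof}

The second statement is an inequality of \L ojasiewicz type. Let $R=\C\{\varepsilon\}$, let $K$ be its fraction field, and let $|\cdot|$ be the $\varepsilon$-adic absolute value. An \emph{arc} will mean an $R$-point $P$ of $\cA$ whose generic point lies in $Y^\circ$. For an arc, consider the $K$-algebra
\[
H:=\bigoplus_i\cO_{p_i}/I^{\fix}_{p_i}(f)
\]
and its elements
\[
\tau:=\frac{t\varphi}{y}=-g,\qquad \sigma_j:=\frac{t}{y}\,\frac{\partial\varphi}{\partial x_j}.
\]
By \eqref{tangent}, the tangent space to the level set of $t$ is the kernel of the surjection
\[
\nu(\delta g,\delta\bx,\delta p):=\delta g+\sum_j\delta x_j\,\sigma_j+\Bigl(\frac{df\cdot\delta p_i}{y}\Bigr)_i\ \in H .
\]
Let $\Lambda\subset H$ be the image under $\nu$ of the vectors with entries in $R$. It is an $R[x,y]$-module. Indeed, $(x-x_j)\sigma_j=m_jg$, the element $y\sigma_j$ is a polynomial over $R$, and the last terms are killed by the maximal ideals. Put $\|v\|:=\min\{|c|:v\in c\Lambda\}$.

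\begin{prp}\label{prp:loj}
There is $\theta>0$, depending only on $\eta$, $m$ and $\kappa$, such that $\|\tau\|\le|t|^\theta$ for every arc.
\end{prp}

\begin{proof}
Suppose first that $|t|<1$, and let a dot denote $\varepsilon\,d/d\varepsilon$. Since $\dot P$ is tangent to $Y^\circ$,
\[
(\dot t/t)\,\tau+\nu(\dot g,\dot\bx,\dot p)=0 .
\]
Here $\dot t/t$ is a unit of $R$, while $\dot g$, $\dot\bx$ and $\dot p$ are divisible by $\varepsilon$. Hence $\|\tau\|<1$.

Now let $\widehat Y\to Y$ be the closure of the graph of the map from $Y^\circ$ to the Grassmannian of quotients defined by $\nu$. Every arc lifts to $\widehat Y$, and the universal quotient bundle pulls back to $\Lambda$. The vector $(-g,0,0)$ defines a section of this bundle, which pulls back to $\tau$. Every point of $\widehat Y$ is the limit of an arc, so this section vanishes wherever $t=0$. Apply the Nullstellensatz on a finite affine cover of $\widehat Y$ trivializing the bundle. There is an $N$ such that the $N$-th powers of all coordinates of the section are divisible by $t$. Take $\theta=1/N$.
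\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{The decomposition.} Let $J$ be the set of indices attached on a component $\Gamma$. If $x_j=x(p_i)$ on $\Gamma$, then invariance under the shears $(x,y)\mapsto(x+cy,y)$ forces $y(p_i)=0$, so $j\in J$. Hence $\Gamma$ meets the open set on which $v:=\prod_{j\notin J}(x-x_j)^{m_j}$ is a unit of $A_p$. On this open set, the automorphism $g\mapsto g/v$ preserves $t$ and carries $Y(m)$ to $Y(m_J)\times\C^{n-|J|}$. By Proposition \ref{prp:inv}(i), it preserves every component of $D(m_J)\times\C^{n-|J|}$. So this cycle agrees there with $D(m)$. Taking the components with attached set $J$ proves \eqref{decomp}.

\emph{A gap among the $m_j$.} Let $\Gamma$ be a component of $D^{\att}(m)$. It has dimension $\dim\cW+n-k$, and on it $\bx$ is determined by $p$. Hence $n\le k+2s$. Define integers $0=M_0<M_1<\cdots$ as follows. Given $M_l$, choose $\theta_l>0$ for which Proposition \ref{prp:loj} holds for every sublist of $\eta$ and every list of at most $k+2s$ orders, each at most $M_l$. Then choose $M_{l+1}>M_l$ with $\theta_lM_{l+1}\ge s\kappa$.

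We claim that all $m_j\le M_{k+2s}$. If not, one of the intervals $(M_l,M_{l+1}]$ with $l<k+2s$ contains no $m_j$. Put $\theta=\theta_l$. Call $j$ \emph{large} if $m_j>M_{l+1}$, so that $\theta m_j\ge s\kappa$. There is a large index $b$, and every index that is not large has $m_j\le M_l$.

By (F4), choose an arc tending to a general point of $\Gamma$, along which $\ker\nu$ tends to the tangent space of $\Gamma$ and $x(p_i)\ne x_j$ in $K$ for all $i,j$. We will show that
\begin{equation}\label{small}
\|\sigma_b\|<1 .
\end{equation}
This says that $\ker\nu$ contains a vector tending to $\partial/\partial x_b$. That is impossible, because $x_b=x(p_i)$ on $\Gamma$ for some $i$.

\emph{Rescaling.} Around each $x(p_i)\in K$ take the largest open disc that contains no $x_j$ with $j$ large. Any two of these discs are equal or disjoint. Let $\Delta$ be one of them, and choose a centre $c=x(p_i)$. Its radius is $|\omega|\le1$, where $\omega=x_{j_0}-c$ for some large $j_0$. Let $e_\Delta\in H$ be the idempotent of the points $p_i$ with $x(p_i)\in\Delta$. In the coordinate $\xi=(x-c)/\omega$,
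\[
t\varphi=T\,U(\xi)\prod_{x_j\in\Delta}(\xi-\xi_j)^{m_j},\qquad
U:=\prod_{x_j\notin\Delta}\Bigl(1+\frac{\omega\xi}{c-x_j}\Bigr)^{m_j},\qquad |T|\le|t|\,|\omega|^{m_{j_0}} .
\]
The polynomial $U$ lies in $R[\xi]$. It is invertible modulo $\prod_{x(p_i)\in\Delta}(\xi-\xi(p_i))^\kappa$, since $|\xi(p_i)|<1$ for these points. Hence $f/U$, in the coordinates $(\xi,y)$, defines an arc for a sublist of $\eta$ and for a list of orders at most $M_l$.

For this new arc, the algebra is $e_\Delta H$, and the elements $\tau$ and $\sigma_j$ become $\tau/U$ and $\omega\sigma_j/U$. The derivatives $f_x$ and $f_y$ become $\omega f_x/U$ and $f_y/U$. So its lattice is contained in $e_\Delta R[\xi]\Lambda$. Now
\[
\sigma_b=-\frac{m_b}{\omega}\cdot\frac{\omega}{x-x_b}\cdot\tau,
\]
and on $e_\Delta H$ the middle factor is represented by an element of $R[\xi]$, because $x_b\notin\Delta$. By Proposition \ref{prp:loj},
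\[
e_\Delta\sigma_b\in c'\,e_\Delta R[\xi]\Lambda\qquad\text{for some $c'$ with }|c'|\le|T|^\theta|\omega|^{-1}.
\]

\emph{Interpolation.} Write $\chi_p=\chi'\chi''$, where $\chi'$ collects the roots in $\Delta$. The roots of $\chi''$ are at distance at least $|\omega|$ from $c$. So, for $G\in R[\xi]$, we have $e_\Delta G\equiv\chi''G_1$ modulo $\chi_p$, where $G_1$ is a polynomial in $\xi$ of degree less than $\deg\chi'$ with coefficients bounded by $|\omega|^{-\deg\chi''}$. Therefore $e_\Delta R[\xi]\subset\omega^{1-s\kappa}R[x]$ in $H$. It follows that
\[
\|e_\Delta\sigma_b\|\le|T|^\theta|\omega|^{-s\kappa}\le|t|^\theta|\omega|^{\theta m_{j_0}-s\kappa}<1 .
\]
Summing over the discs gives \eqref{small}, which completes the proof.
\end{proof}

\section{Counting curves with arbitrary singularities}\label{sec:global}

We now derive Main Result \ref{mr1}. Let $\sum m_j=d>\rho$, and put $e:=d-1$. Let $\cP\subset\cD_d\times L^n$ be the locus of pairs $(C,\bx)$ such that $C\supset L$ or $C\cdot L=\sum m_jx_j$. It is a $\PP^{\delta_e+1}$-bundle over $L^n$. Let $\lambda$ be the hyperplane class of $\cD_d$, let $h_j$ be the point class of the $j$-th copy of $L$, and put $h_S:=\prod_{j\in S}h_j$. The curves containing $L$ form a divisor
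\[
E=\cD_e\times L^n,\qquad [E]=\lambda-\sum_j m_jh_j .
\]
Let $\widetilde X\subset\cP\times(\PP^2)^s$ be the closure of the locus where $C\not\supset L$, the $x_j$ are distinct, and $C$ has type $\eta_i$ at distinct points $p_i\notin L$. Let $X$ be the pushforward of its fundamental cycle to $\cP$.

To compare this with Section \ref{sec:sub}, choose an affine chart with $L=\{y=0\}$. Let $W$ be the space of polynomials of degree at most $e$. After increasing $\kappa$, we have $W\subset\cW$. Let $i\colon\cA_W\to\cA$ be the inclusion of the linear subspace $g\in W$, and let $\pi$ forget $p$. Let $\cU\subset\C\times W\times\C^n$ be the open set where the projective curve $f=0$ of degree $d$ has no singular point at infinity. It is a $\C^*$-bundle over an open part of $\cP$. Over $\cU$, the restriction of $\pi$ to $Y\cap\cA_W$ is finite, because the $p_i$ are singular points of $f$.

The group $\mathsf G$ of projective transformations preserving $L$ is connected, and it is transitive on the other lines. Hence a $\mathsf G$-invariant subvariety of $\cP$ whose general curve is reduced meets $\cU$.

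\begin{lmm}\label{lem:dim}
Let $Y'$ be either $Y$ or a component of $D(m)$, and let $\mathcal T$ be $\C\times W\times\C^n$ or $\{0\}\times W\times\C^n$, respectively. If $V\subset Y'\cap\cA_W$ is irreducible, then $\pi(V)$ has codimension at least $k$ in $\mathcal T$. Suppose that equality holds. Then the tangent space of $\pi(V)$ at a general point is cut out by $k$ linear forms in $(\delta t,\delta g|_Z,\delta\bx)$, for a scheme $Z$ as in \textup{(F3)}. Moreover, the general curve in $\pi(V)$ is reduced.
\end{lmm}

\begin{proof}
At a point of $Y^\circ$, let $Z$ be defined by the ideals $I^{\es}_{p_i}(f)$. By \eqref{tangent}, the forms $\psi(\delta f/y)$, $\psi\in\cO_Z^*$, span a $k$-dimensional space $\mathcal N$ of conormal vectors depending only on $(\delta t,\delta g|_Z,\delta\bx)$. Restrict them to $\delta t=0$ and pass to the limit, using (F4). This gives such a pair $(Z,\mathcal N)$ at a general point of any component of $D(m)$.

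Take the closure of the set of triples $(P,Z,\mathcal N)$ with these properties and with $P$ a smooth point of $Y'$. It maps onto $Y'$, and $\prod\fm_{p_i}^{\rho_i}\subset I_Z$ holds on it. The tautological one-form on the total space of $\mathcal N$ vanishes on a dense subset, so by (F4) it vanishes on every subvariety. Hence, at a general point of $V$, some $\mathcal N$ annihilates the tangent space of $V$. Since $W\to\cO_Z$ is onto, $\mathcal N$ remains $k$-dimensional on $\mathcal T$. This proves the first two assertions.

In the case of equality, $\delta f=yv$ is a tangent vector for every $v\in H^0(I_Z(e))$. If the general curve had a multiple component other than $L$, every such $v$ would vanish along it. If it contained $L$ twice, every such $v$ would vanish along $L$. Both contradict (F3).
\end{proof}

The next proposition is what allows the bound $d>\rho$, which is in general too small for the linear system to be versal at the singular points.

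\begin{prp}\label{prp:trans}
Every component $V$ of $Y\cap\cA_W$ over $\cU$ meets $Y^\circ$, and the intersection is transverse there. The general curve in $V$ has no singular points other than the $p_i$.
\end{prp}

\begin{proof}
The codimension of $V$ in $\cA_W$ is at most $k+2s$, and $\pi$ is finite on $V$. By Lemma \ref{lem:dim}, $\pi(V)$ has codimension exactly $k$, and $t$ does not vanish identically on $V$. Let $Z$ be as in that lemma.

Suppose that $V\subset\partial:=Y\setminus Y^\circ$. Choose $P(a,\varepsilon)$ as in (F4). Near a general point of $V$, the family $P(a,0)$ satisfies the hypothesis of Lemma \ref{lem:sub}(ii). For a small polynomial map $u$ into $a$-space, of large but bounded degree, put $\Phi(u):=P^{(u,0)}$. Then $\Phi(u)\notin Y^\circ$. On the other hand, $\Phi(u)$ is the limit of the points $P^{(u,\varepsilon)}$, which lie in $Y^\circ$ by Lemma \ref{lem:sub}(i). So $\Phi$ takes values in $\partial$.

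Consider the image of the differential of $\pi\circ\Phi$ at $u=0$. Constant maps show that it contains the tangent space of $\pi(V)$. For $v\in H^0(I_Z(e))$, there is a tangent vector $\mathbf v$ to $a$-space with $(\delta t,\delta g,\delta\bx)=(0,v,0)$. For a polynomial $h$, the variation $\delta u=h\mathbf v$ gives $\delta t=\delta\bx=0$, with $\delta g$ the remainder of $hv$. By (F3), these remainders span $I_Z\cap\cW$. Since $\cW=W+(I_Z\cap\cW)$, the image has codimension at most $k$ in $\C\times\cW\times\C^n$. Thus $\dim\partial\ge\dim Y$, which is absurd.

So $V$ meets $Y^\circ$. There we may take $Z$ to be defined by the ideals $I^{\es}_{p_i}(f)$, and transversality follows from \eqref{tangent} and (F3). Suppose that the general curve had a further singular point $q$. If $q\notin L$, then $\delta f(q)=0$ for all tangent vectors. If $q\in L$, then $q=(x_j,0)$ for some $j$, and $g(x_j,0)=0$ on $V$. In both cases every $v\in H^0(I_Z(e))$ would vanish at $q$, contrary to (F3).
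\end{proof}

The following lemma concerns only curves $yg=0$. In it, $m$ is arbitrary and $e\ge\rho$.

\begin{lmm}\label{lem:poly}
Let $\Gamma$ be a component of $D(m)$. There is a cycle $\langle\Gamma\rangle_e$ of codimension $k$ on $\cD_e\times L^n$, all of whose components meet $\cU$, and whose restriction to $\cU$ is $\pi_*i^![\Gamma]$. The coefficients of its class in the monomials $\lambda^{k-|S|}h_S$ are polynomials in $e$.
\end{lmm}

\begin{proof}
Use the original value of $\kappa$, which does not depend on $e$. On a dense open part of $\Gamma$, the scheme $\Xi$ with ideal $(g)+\prod\fm_{p_i}^\kappa$ has constant length $\ell$. Let
\[
\mathcal B\subset\operatorname{Hilb}^\ell(\PP^2)\times L^n\times(\PP^2)^s
\]
be the closure of the set of the resulting triples $(\Xi,\bx,p)$. By Proposition \ref{prp:inv}(iii), $\mathcal B$ is $\mathsf G$-invariant. Two generators of the same ideal in an Artin ring differ by a unit. So, by Proposition \ref{prp:inv}(i) and (ii), the vector bundle $\{g\in\cW:g|_\Xi=0\}$ over the part of $\mathcal B$ in the chart maps properly and birationally onto $\Gamma$.

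Let $\mathcal E_e$ be the bundle on $\mathcal B$ with fibres $H^0(\cO_\Xi(e))$. Restriction to $\Xi$ is a section of $\mathcal E_e\otimes\cO_{\cD_e}(1)$ on $\cD_e\times\mathcal B$. Define $\langle\Gamma\rangle_e$ to be the pushforward of its localized Euler class. The components of the zero locus are $\mathsf G$-invariant. So they meet the chart, and there they map into $\Gamma\cap\cA_W$. By Lemma \ref{lem:dim}, their images have codimension at least $k$, and those of codimension $k$ meet $\cU$. Thus $\langle\Gamma\rangle_e$ is a well-defined cycle.

Over $\cU$ the zero locus lies in the chart, since the $p_i$ are singular points of $yg=0$. As Gysin maps commute with proper pushforward, the cycle equals $\pi_*i^![\Gamma]$ there. Finally, its coefficients are integrals over $\mathcal B$ of Chern classes of $\mathcal E_e$ times monomials in the $h_j$. These are polynomials in $e$, because $(1-[\cO(-1)])^3=0$ in $K(\PP^2)$.
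\end{proof}

\begin{thm}\label{thm:global}
Let $\operatorname{pr}_J\colon\cD_e\times L^n\to\cD_e\times L^J$ be the projection. If $d>\rho$, then
\[
X\cdot E=\sum_{J\subset\{1,\dots,n\}}\operatorname{pr}_J^*\bigl\langle D^{\att}(m_J)\bigr\rangle_e .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prp:trans}, $X=\pi_*i^![Y]$ over $\cU$. Hence $X\cdot E=\pi_*i^!D(m)$ there, and by \eqref{decomp} the equality holds over $\cU$. All components of the right side meet $\cU$. A component of the left side is the image of a $\mathsf G$-invariant subvariety of $\widetilde X$. In the chart, this subvariety lies in a component of $D(m)$. By Lemma \ref{lem:dim} its general curve is reduced, so it meets $\cU$ as well.
\end{proof}

\begin{proof}[Proof of Main Result \ref{mr1}]
Define the polynomials $Q_\eta$ by
\begin{equation}\label{defQ}
\bigl[\langle D^{\att}(m_J)\rangle_{d-1}\bigr]=\sum_{S\subset J}Q_\eta(m_{J\setminus S};m_S)\,\lambda^{k-|S|}h_S .
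\end{equation}
By Theorem \ref{thm:local}, only finitely many are nonzero. At a general point of each component of this cycle, $g|_L$ is nonzero and vanishes at $x_j$ for all $j\in J$. This is a condition of codimension $|J|$, so the cycle is zero if $|J|>k$.

Since $k\le\rho(\rho+1)/2\le\delta_e$, the monomials $\lambda^{k-|S|}h_S$ form a basis of both $H^{2k}(\cP)$ and $H^{2k}(E)$. So Theorem \ref{thm:global} gives
\[
[X]=\sum_{S\subset J}Q_\eta(m_{J\setminus S};m_S)\,\lambda^{k-|S|}h_S .
\]
Generic point conditions and generic fixed contact points cut $\widetilde X$ transversally, inside any given dense open subset. By Proposition \ref{prp:trans},
\[
\N_d(\eta;m,F)=\int_{\cP}[X]\cdot\lambda^{\delta_e+1+|F|-k}\prod_{j\notin F}h_j .
\]
Finally, $\lambda^{\delta_e+1}[E]=0$, so $\lambda^{\delta_e+1+l}=\lambda^{\delta_e+1}(\sum m_jh_j)^l$. Expanding gives \eqref{main}.
\end{proof}

\begin{rem}\label{rem:one}
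Suppose that $s=1$. Where $p\notin L$, the substitution $g\mapsto g+t\varphi/y$ identifies $Y$ with a product in which $t$ is a free coordinate. So the components with $p\notin L$ have multiplicity one. They contribute to $Q_\eta(\varnothing;\varnothing)$ the polynomial $\N_e(\eta)$ that counts curves of degree $e$ with one singularity $\eta$. On every other component of $D^{\att}(m)$, we have $p\in L$ and $x_j=x(p)$ for all $j$. Such a component has a class $A\lambda^{k+1-n}+A'\lambda^{k-n}h$ on $\cD_e\times L$, which may be computed for large $e$. Its contribution to \eqref{defQ} is
\begin{equation}\label{diag}
A\,\lambda^{k+1-n}\sum_{j\in J}h_{J\setminus\{j\}}+A'\,\lambda^{k-n}h_J,\qquad J=\{1,\dots,n\}.
\end{equation}
\end{rem}

\section{Counting curves with an ordinary multiple point}

We prove Main Result \ref{mr2}(c). Let $\eta$ be the ordinary $r$-fold point, and put $\mu:=\sum m_j$.

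\begin{thm}\label{thm:ord}
The part of $D^{\att}(m)$ with $p\in L$ is zero if $\mu\ge r$. If $\mu<r$, it is $r-\mu$ times the pushforward of the variety of tuples $(g,p,\ell_1,\dots,\ell_n)$ such that $p\in L$, the $\ell_j$ are lines through $p$, and $g$ is congruent modulo $\fm_p^r$ to a constant multiple of $y^{r-1-\mu}\prod\ell_j^{m_j}$.
\end{thm}

\begin{proof}
Write $p=(a,b)$. The variety $Y$ is the closure of the locus where $b\ne0$ and $g\equiv-t\varphi/y$ modulo $\fm_p^r$. Put $x_j=a+bz_j$ and $t=c(-b)^{r-\mu}$, and define $G_i$ by $\sum G_iZ^i=c\prod(Z+z_j)^{m_j}$. The congruence becomes
\[
g\equiv\sum_{i+l<r}G_i\,(-b)^{r-1-i-l}(x-a)^i(y-b)^l \pmod{\fm_p^r}.
\]
Thus, up to the free higher coefficients of $g$, $Y$ is a variety of dimension $n+3$ with function field $\C(a,b,c,z)$.

Consider a divisor of its normalization on which $t=b=0$ and $x_j=a$ for all $j$. On this divisor all coordinates are determined by $a,G_0,\dots,G_{r-1}$. So these functions have transcendence degree $n+2$ on it. They lie in $\C(a,c,z)$, which also has transcendence degree $n+2$. Hence the valuation of the divisor is trivial on $\C(a,c,z)$, and it must be the $b$-adic valuation. The order of $t$ is then $r-\mu$, which forces $\mu<r$.

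Conversely, if $\mu<r$, the parametrization by $(a,b,c,z)$ is regular, and it is generically finite on $b=0$. So $b=0$ is such a divisor. On it, $g\equiv c\,y^{r-1-\mu}\prod(x-a+z_jy)^{m_j}$.
\end{proof}

It remains to extract numbers. The partial derivatives of order $r-1$ identify the bundle of $(r-1)$-jets of $\cO(e)$ with $H^0(\cO(r-1))\otimes\cO(d-r)$, which has rank $k+2$. In particular, $\N_e(\eta)=\binom{k+2}2(d-r)^2$. Let $\zeta_j$ be the hyperplane class of the dual plane containing $\ell_j$. The variety in Theorem \ref{thm:ord} is the locus where the jet of $g$ lies in the line spanned by $y^{r-1-\mu}\prod\ell_j^{m_j}$. Its class is the Euler class of the quotient,
\[
\sum_i\bigl(\lambda+(d-r)h\bigr)^{k+1-i}\Bigl(\sum_jm_j\zeta_j\Bigr)^i .
\]
Forgetting $\ell_j$ sends $1$, $\zeta_j$, $\zeta_j^2$ to $0$, $1$, $h$. So the class on $\cD_e\times L$ is
\[
n!\prod_jm_j\cdot\Bigl(\lambda^{k+1-n}+\bigl((k+1-n)(d-r)+\tfrac12(n+1)\mu\bigr)\lambda^{k-n}h\Bigr).
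\]
Multiplying by $r-\mu$ and applying \eqref{diag} proves Main Result \ref{mr2}(c).

\section{Counting cuspidal and tacnodal curves}\label{sec:cusp}

Let $\eta=\A_k$ with $k=2$ or $3$, and let $\Gamma$ be a component of $D^{\att}(m)$ with $p\in L$. By Proposition \ref{prp:inv}, the germs of $g$ at $p$ form a family invariant under units and under coordinate changes preserving $L$. This family has codimension $k-n+1\le4$ among all germs. The germ $yg$ is neither smooth nor a node, since it is a limit of singularities $\A_k$. By the classification of boundary singularities \cite{Ar}, the general germ is therefore equivalent to one of the following germs $g_0$, with $l=k-n$.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
$g_0$&$l$&miniversal family $g_a$, $a\in\C^l$&class on $\cD_e\times L$\\ \hline
$y+x^c$, $c\ge2$&$c-1$&$g_0+a_2x^{c-2}+\dots+a_c$&$\lambda^c+c(e-c+1)\lambda^{c-1}h$\\
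$x^2-y^2$&$2$&$g_0+a_1y+a_2$&$\lambda^3+(3e-3)\lambda^2h$\\
$x^2+y^3$&$3$&$g_0+a_1y^2+a_2y+a_3$&$2\lambda^4+(8e-12)\lambda^3h$\\
$xy+x^3$&$3$&$g_0+a_1x^2+a_2x+a_3$&$\lambda^4+(4e-7)\lambda^3h$\\ \hline
\end{tabular}
\end{center}
The classes are products of Euler classes. The successive vanishing of the derivatives $\partial_x^i\partial_y^jg$ contributes factors $\lambda+(e-2i-j)h$, and that of the Hessian contributes $2\lambda+(2e-6)h$.

For such a germ $g_0$ with $l+n=k$, let $\Gamma(g_0)$ be the closure of the locus where $t=0$, $p\in L$, all $x_j=x(p)$, and $g$ is equivalent to $g_0$ at $p$. Give $x$ and $y$ positive weights $w_1$ and $w_2$ making $yg_0$ homogeneous, say of weight $w$. Put $w_t:=w-w_1\sum m_j$.

\begin{lmm}\label{lem:mult}
If $w_t\le0$, then $\Gamma(g_0)$ does not occur in $D(m)$. If $w_t>0$, its coefficient is the number of points of $Y^\circ$ of the form $(1,g_a,\bx,p)$.
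\end{lmm}

\begin{proof}
Let $\Sigma\subset\cA$ be the slice of all points $(t,g_a,\bx,p)$, with origin $o=(0,g_0,0,0)$. The weights define a $\C^*$-action on $\Sigma$ that preserves $Y^\circ\cap\Sigma$ and $Y\cap\Sigma$. The coordinate $t$ has weight $w_t$, and the others have positive weights. Inside $\{t=0\}$, the slice meets $\Gamma(g_0)$ transversally at $o$, in complementary dimension.

Suppose that $w_t\le0$ and that $\Gamma(g_0)$ occurs. Then $n\ge1$, so $l\le2$ and $w_2\ge w_1$. By Proposition \ref{prp:inv}, no other component of $D(m)$ contains $o$. So $o$ is isolated in $Y\cap\Sigma\cap\{t=0\}$, and by the action it is the only point of this set. Take an arc tending to $o$. By versality, after a change of coordinates and multiplication by a unit, both tending to the identity, its function becomes
\[
t\,U\prod_j(x-x_j+yH_j)^{m_j}+yg_a,\qquad U\to1,\quad H_j\to0 .
\]
Rescale by the weights so that $(a,\bx,p)$ has a finite nonzero limit. This is possible because $p\neq0$. Since $w_t\le0$, the rescaled $t$ still tends to $0$. Since $w_2\ge w_1$, the terms $U-1$ and $yH_j$ still tend to $0$. The limit is a second point of $Y\cap\Sigma\cap\{t=0\}$, a contradiction.

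Now let $w_t>0$. A coordinate change preserving $L$, followed by division by a unit that restores the form $t\varphi+yg$ with the same $t$, preserves $Y^\circ$ and $Y$. So does multiplication of $f$ by a unit equal to $1$ on $L$. At $o$, the vector field $v(x)(w_1x\partial_x+w_2y\partial_y)$ acts by $\delta g=w_t\,v(x)\,g_0$. As $w_t\ne0$, these operations span the tangent space of $\Gamma(g_0)$. Hence, near $o$, the triple $(Y,Y^\circ,t)$ is the product of its restriction to $\Sigma$ with a manifold. The coefficient is therefore the local degree of $t$ on the reduced curve $Y\cap\Sigma$, in which $Y^\circ\cap\Sigma$ is dense. All weights are positive, so this degree is the number of points with $t=1$.
\end{proof}

We now count these points. Where convenient, we restore the term of $g_a$ removed by translation in $x$, and place a chosen point at $x=0$ instead.

\medskip
\noindent\emph{The germs $y+x^c$.} Here $f=y^2+yq(x)+\varphi$ with $q$ monic of degree $c$, and $w_t>0$ means $\sum m_j<2c$. We need a zero $\xi$ of $q^2-4\varphi$ of order $k+1$, with $q(\xi)\ne0$.

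If $n=0$, then $c=k+1$. Taking $\xi=0$ gives $q=x^c\pm2$, so there are $2$ solutions.

If $n=1$, then $c=k$. Take $x_1=0$, so that $\xi\ne0$. Differentiating $q^2/x^{m_1}$ gives
\begin{equation}\label{ode}
2xq'-m_1q=(2k-m_1)(x-\xi)^k .
\end{equation}
If $m_1$ is even, the left side has no term in $x^{m_1/2}$, so there is no solution. If $m_1$ is odd, there is a unique solution $q=\xi^kq_1(x/\xi)$. Here $q_1(1)\ne0$, since otherwise $q$ would have a zero of order $k+1$. The remaining condition is $\xi^{2k-m_1}q_1(1)^2=4$, which has $2k-m_1$ solutions.

If $n=2$, then $k=3$ and $c=2$. Take $\xi=0$ and $q=x^2+ax+b$, with $b\neq0$. The condition is
\[
(ax+b)(2x^2+ax+b)=4(x-x_1)^{m_1}(x-x_2)^{m_2}.
\]
For $m=(1,1)$ we get $a=0$, $b=2$, and $2$ choices of $(x_1,x_2)$. For $m=(1,2)$ we get $a=2$ and $a^2=8b$, which is $1$ solution.

\medskip
\noindent\emph{The germs $x^2-y^2$ and $x^2+y^3$, with $n=0$.} A singular point off $L$ has $x=0$. The polynomial $f(0,y)$ has degree $k+1$ and constant term $1$, and it must have a root of order $k+1$. There are $k+1$ solutions.

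\medskip
\noindent\emph{The germ $xy+x^3$.} Here $n=0$, $k=3$ and $f=xy^2+yq(x)+1$. There is no singular point on $x=0$, and the discriminant is $q^2-4x$. This is the problem \eqref{ode} with $m_1=1$, so there are $5$ solutions.

\medskip
\noindent\emph{The germ $x^2-y^2$, with $n=1$.} Here $k=3$ and $m_1\le2$. We need cubics with leading form $y(x^2-y^2)$ and with $f(x,0)=x^{m_1}$ that split into a line and a conic touching off $L$. For $m_1=1$, the line cannot be parallel to $L$. The solutions are $(x\pm y)\bigl(y(x\mp y+a)+1\bigr)$ with $a^2=\mp8$, and there are $4$ of them. For $m_1=2$, a line not parallel to $L$ would meet the conic at the origin. So the only solution is $(y+1)(x^2-y^2-y)$.

\medskip
In summary, the nonzero coefficients are as follows.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|cccccc|}\hline
&\multicolumn{3}{c|}{cusp}&\multicolumn{6}{c|}{tacnode}\\ \hline
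$g_0$&$y{+}x^3$&$x^2{-}y^2$&$y{+}x^2$&$y{+}x^4$&$x^2{+}y^3$&$xy{+}x^3$&$y{+}x^3$&$x^2{-}y^2$&$y{+}x^2$\\
$m$&$\varnothing$&$\varnothing$&$1;3$&$\varnothing$&$\varnothing$&$\varnothing$&$1;3;5$&$1;2$&$(1,1);(1,2)$\\
coeff.&$2$&$3$&$3;1$&$2$&$4$&$5$&$5;3;1$&$4;1$&$2;1$\\ \hline
\end{tabular}
\end{center}
The counts without tangency are classical; see \cite[Sections 8 and 9]{BCMP}. They are $\N_e(\A_2)=12(e-1)(e-2)$ and $\N_e(\A_3)=50e^2-192e+168$. By Remark \ref{rem:one},
\begin{align*}
Q_{\A_2}(\varnothing;\varnothing)&=\N_e(\A_2)+6(e-2)+3(3e-3)=12d^2-45d+36,\\
Q_{\A_3}(\varnothing;\varnothing)&=\N_e(\A_3)+8(e-3)+4(8e-12)+5(4e-7)=50d^2-232d+243 .
\end{align*}
The other polynomials follow from the two tables and \eqref{diag}. This proves Main Result \ref{mr2}(a), and also (b) for $d\ge4$. The case $d=3$ of (b) is settled in Section \ref{sec:cubics}.

\begin{rem}\label{rem:Ak}
The case $w_t>0$ of Lemma \ref{lem:mult} and the computation \eqref{ode} apply to $g_0=y+x^k$ for every $k\ge2$. All contributions to \eqref{defQ} are nonnegative for large $d$. Hence $Q_{\A_k}(i;\varnothing)\ne0$ for every odd $i\le2k-1$. So, unlike in the nodal case, orders of contact larger than the codimension do matter.
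\end{rem}

\section{Low degree checks}

\subsection{Tacnodal cubics: a direct count}\label{sec:cubics}

A tacnodal cubic is a smooth conic together with a tangent line. For $m=(3)$ there is no such curve that is smooth along $L$, and \eqref{main} gives $0$. In the other cases we distribute the generic points between the line and the conic. We use the numbers $1$, $2$, $4$ of conics tangent to $0$, $1$, $2$ lines and through $5$, $4$, $3$ points, and we discard solutions containing $L$.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
$m=(1,2)$&$F=\varnothing$&$F=\{1\}$&$F=\{2\}$&$F=\{1,2\}$\\ \hline
count&$6+1=7$&$12+8=20$&$16+2=18$&$40+20=60$\\ \hline\hline
$m=(1,1,1)$&$|F|=0$&$|F|=1$&$|F|=2$&$|F|=3$\\ \hline
count&$3(6+2)=24$&$28+12=40$&$2!\cdot42=84$&$3!\cdot42=252$\\ \hline
\end{tabular}
\end{center}
All eight values agree with \eqref{main}. This completes the proof of Main Result \ref{mr2}.

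\subsection{Confirmation with the counts without tangency}

Let all contact points be free and simple, and divide \eqref{main} by $d!$. The three cases of Main Result \ref{mr2} give $12(d-1)(d-2)$, $50d^2-192d+168$ and $\binom{k+2}{2}(d-r+1)^2$. These are the known numbers in degree $d$, whereas our input was the numbers in degree $d-1$.

\subsection{One simple tangency: confirmation with Paul}

Let $m=(2,1,\dots,1)$ with all contact points free, and divide \eqref{main} by $(d-2)!$. For the cusp and the tacnode we get
\[
24d^3-96d^2+96d-12\qquad\text{and}\qquad100d^3-484d^2+620d-144 .
\]
Both agree with the main theorem of \cite{Pa}. For $d=3$ the first is $60$, as in \cite{BCMP}.

\subsection{Nodal curves: confirmation with Block and Caporaso--Harris}

For $r=2$ we have $Q(\varnothing;\varnothing)=3d^2-8d+4$, $Q(1;\varnothing)=1$ and $Q(\varnothing;1)=d-1$. This reproduces the first relative node polynomial of \cite{Bl}. For $m=(2,2,3)$ and $m=(1,2,2,3)$ with all points free, half of \eqref{main} is $3420$ and $19404$. These are the Caporaso--Harris numbers recorded in \cite{BCMP}.

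\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Ar} Arnold V.I., Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes, \textit{Russian Math. Surveys} \textbf{33} (1978), no.~5, 99--116.

\bibitem{BCDM} Biswas I., Choudhury A., Das N., Mukherjee R., On a fibre bundle version of the Caporaso--Harris formula, arXiv:2407.14832.

\bibitem{BCMP} Biswas I., Choudhury A., Mukherjee R., Paul A., Counting curves with tangencies, \textit{SIGMA} \textbf{21} (2025), 012, arXiv:2312.10759.

\bibitem{Bl} Block F., Relative node polynomials for plane curves, \textit{J.~Algebraic Combin.} \textbf{36} (2012), 279--308, arXiv:1009.5063.

\bibitem{CH} Caporaso L., Harris J., Counting plane curves of any genus, \textit{Invent. Math.} \textbf{131} (1998), 345--392.

\bibitem{FM} Fomin S., Mikhalkin G., Labeled floor diagrams for plane curves, \textit{J.~Eur. Math. Soc.} \textbf{12} (2010), 1453--1496.

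\bibitem{Fu} Fulton W., Intersection theory, 2nd ed., Springer, Berlin, 1998.

\bibitem{GS} Ganor Y., Shustin E., Enumeration of unicuspidal curves of any degree and genus on toric surfaces, arXiv:1807.11443.

\bibitem{Go} G\"ottsche L., A conjectural generating function for numbers of curves on surfaces, \textit{Comm. Math. Phys.} \textbf{196} (1998), 523--533.

\bibitem{GLS1} Greuel G.-M., Lossen C., Shustin E., Introduction to singularities and deformations, Springer, Berlin, 2007.

\bibitem{GLS2} Greuel G.-M., Lossen C., Shustin E., Singular algebraic curves, Springer, Cham, 2018.

\bibitem{LT} Li J., Tzeng Y.-J., Universal polynomials for singular curves on surfaces, \textit{Compos. Math.} \textbf{150} (2014), 1169--1182, arXiv:1203.3180.

\bibitem{Pa} Paul A., Counting singular curves with tangencies, arXiv:1909.03201.

\bibitem{Tz} Tzeng Y.-J., Enumeration of singular varieties with tangency conditions, arXiv:1703.02513.

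\bibitem{Wa} Wahl J., Equisingular deformations of plane algebroid curves, \textit{Trans. Amer. Math. Soc.} \textbf{193} (1974), 143--170.

\bibitem{Za} Zariski O., Studies in equisingularity II. Equisingularity in codimension 1 (and characteristic zero), \textit{Amer. J. Math.} \textbf{87} (1965), 972--1006.

\end{thebibliography}
\end{document}
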